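\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

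\title[A trace formula for Hankel operators]{A trace formula for Hankel operators and Hilbert--Schmidt perturbations of quasi-Carleman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, the Carleman operator, trace formulas, the Szeg\H{o} condition, absolutely continuous spectrum.}
\subjclass[2020]{47B35, 47A55, 47B25}

\begin{abstract}
We express the Hilbert--Schmidt distance from a self-adjoint Hankel operator to the Carleman operator as a sum of nonnegative spectral terms. This gives necessary and sufficient spectral conditions for the distance to be finite, that is, a Killip--Simon theorem for Hankel operators. It also gives a Lieb--Thirring inequality with the best constant. For arbitrary, possibly unbounded, Hankel operators with discrete negative spectrum, we show that a local Szeg\H{o} condition is invariant under Hilbert--Schmidt Hankel perturbations. We deduce that such perturbations preserve the absolutely continuous spectrum, with its multiplicity, of every quasi-Carleman operator. For the Carleman operator, no weaker condition on the singular values of the perturbation suffices.
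\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
An integral Hankel operator acts in $L^2(\R_+)$ by the formula
\begin{equation}\label{H}
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds ;
\end{equation}
the general theory can be found in \cite{Pe}. The basic example with continuous spectrum is the Carleman operator $\bC$, for which $h(t)=t^{-1}$. The Mellin transform turns it into multiplication by $\lambda=\pi/\cosh(\pi k)$, $k\in\R$. So its spectrum is absolutely continuous (a.c.), fills $[0,\pi]$ and has multiplicity two. We write
\[
k(\lambda)=\pi^{-1}\arcosh(\pi/\lambda),\qquad 0<\lambda\le\pi .
\]
In \cite{Y1}, Yafaev introduced the quasi-Carleman operators, whose kernels are
\begin{equation}\label{QC}
h(t)=(t+r)^{-q}e^{-\alpha t},\qquad r\ge0,\quad \alpha\ge0
\end{equation}
($q>0$ if $\alpha=0$). He realized them as self-adjoint, in general unbounded, operators and counted the negative eigenvalues created by some special Hankel perturbations. Here we study the whole spectrum under a general Hankel perturbation $V$.

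The subject is guided by Howland's observation \cite{Ho2} that Hankel operators resemble one-dimensional Schr\"odinger operators. The operator $\bC$ corresponds to $-d^2/dx^2$. If $V$ has kernel $v$, then $tv(t)$ plays the role of the potential in the variable $x=\ln t$. The a.c. spectrum has been studied by the trace class method \cite{Ho1}, by the Mourre method \cite{Ho2} and by smooth scattering theory \cite{Y2,PY}. These are short-range theories: roughly speaking, they apply to potentials decaying faster than $|x|^{-1}$.

For Schr\"odinger and Jacobi operators the true borderline is square summability. Deift and Killip \cite{DK} proved that $L^2$ potentials preserve the a.c. spectrum, and Killip and Simon \cite{KS1,KS2} characterized such perturbations in spectral terms. Both results rest on trace formulas going back to Buslaev and Faddeev \cite{BF}. The problem of finding trace formulas for Hankel operators was raised in \cite[\S1.4]{Y2}; one obstacle is that there are no Volterra equations for eigenfunctions.

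The counterpart of the $L^2$ norm of the potential is the Hilbert--Schmidt norm,
\[
\|V\|_2^2=\int_0^\infty|tv(t)|^2\,\frac{dt}t .
\]
By the Weyl--von Neumann theorem, a general Hilbert--Schmidt perturbation can destroy the a.c. spectrum. To our knowledge, it has not been known whether a Hankel one can.

\medskip

{\bf 1.2.}
Let $e_n(t)=\sqrt2\,L_n(2t)e^{-t}$, $n\ge0$, be the orthonormal basis of Laguerre functions, so that $e_0=\sqrt2e^{-t}$ and $e_1=\sqrt2(1-2t)e^{-t}$. Let $Se_n=e_{n+1}$.

\begin{definition}\label{def}
A self-adjoint operator $H$ in $L^2(\R_+)$ is called a Hankel operator if it commutes with complex conjugation, its domain $\cD$ is invariant under $S$, and $HSf=S^*Hf$ for $f\in\cD$.
\end{definition}

For bounded $H$ this is the usual notion \cite{Pe}: $H$ is an operator \eqref{H} with a real kernel (possibly a distribution), or equivalently $(He_j,e_l)=\gamma_{j+l}$ with real $\gamma_n$. We call $\gamma_n$ the \emph{entries} of $H$. The entries of $\bC$ are $c_n=(1+(-1)^n)/(n+1)$.

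Put $R(z)=(H-z)^{-1}$ and $m(z)=(R(z)e_0,e_0)$. Let $\rho=\{\rho_{jl}\}_{j,l=0,1}$ be the $2\times2$ spectral measure of $H$ for the vectors $e_0,e_1$, and let $\rho'$ be the density of its a.c. part. An open interval $\Delta\subset\R_+$ is called \emph{admissible} for $H$ if $-\Delta$ does not meet $\spec_{\rm ess}H$. For a.e. $\lambda\in\Delta$ we define
\begin{equation}\label{T}
T(\lambda)=T(\lambda;H)=\frac{\pi^2\det\rho'(\lambda)}{4\,m(-\lambda)^2}.
\end{equation}
We shall see that $0\le T\le1$, that $T=1$ on $(0,\pi)$ for $H=\bC$, and that $T>0$ precisely where the a.c. spectrum has multiplicity two. By analogy with scattering theory we call $T$ the \emph{transmission coefficient}.

Finally, define the nonnegative function
\[
F(E)=\begin{cases}
0,&0\le E\le\pi,\\
2E^2,&-\pi\le E\le0,\\
\frac2\pi E^2\arccos\frac\pi E-2\sgn E\,\sqrt{E^2-\pi^2},&|E|\ge\pi .
\end{cases}
\]
It is of exact order $(E-\pi)^{3/2}$ as $E\to\pi+0$ and of exact order $E^2$ at infinity. Our first main result is the following trace formula.

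\begin{theorem}\label{A}
Let $H$ be a Hankel operator with $\spec_{\rm ess}H\subset[0,\pi]$, and let $E_j$ be its eigenvalues outside $[0,\pi]$, repeated according to multiplicity. Then
\begin{equation}\label{sum}
\|H-\bC\|_2^2=\frac2\pi\int_0^\pi\lambda\,k(\lambda)\ln\frac1{T(\lambda)}\,d\lambda+\sum_jF(E_j).
\end{equation}
All terms are nonnegative, and the two sides are finite or infinite simultaneously.
\end{theorem}

\begin{corollary}\label{KS}
A Hankel operator $H$ differs from $\bC$ by a Hilbert--Schmidt operator if and only if the following three conditions hold:

$1^0$ $\spec_{\rm ess}H\subset[0,\pi]$;

$2^0$ $\sum_{E_j>\pi}(E_j-\pi)^{3/2}+\sum_{E_j<0}E_j^2<\infty$;

$3^0$ $\int_0^\pi\lambda\,k(\lambda)\ln\det\rho'(\lambda)\,d\lambda>-\infty$.

\noindent In this case the a.c. part of $H$ is unitarily equivalent to $\bC$, and
\begin{equation}\label{LT}
\sum_jF(E_j)\le\int_0^\infty|th(t)-1|^2\,\frac{dt}t .
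\end{equation}
\end{corollary}

\medskip

{\bf 1.3.}
Our second main result allows an arbitrary unperturbed operator. For a weight $\omega\ge0$ put
\[
\cE_\omega(H)=\int\omega(\lambda)\ln\frac1{T(\lambda;H)}\,d\lambda\in[0,\infty].
\]

\begin{theorem}\label{B}
Let $H$ be a Hankel operator, possibly unbounded, let $\Delta$ be admissible for $H$, and let $0\le\omega\in C_0^\infty(\Delta)$. For every Hilbert--Schmidt Hankel operator $V$,
\begin{equation}\label{Lip}
\sqrt{\cE_\omega(H+V)}\le\sqrt{\cE_\omega(H)}+K_\omega\|V\|_2 ,
\end{equation}
where $K_\omega$ depends on $\omega$ only. In particular, the local Szeg\H{o} condition $\ln T\in L^1_{\rm loc}(\Delta)$ holds for $H+V$ if and only if it holds for $H$. In this case both operators have a.c. spectrum of multiplicity two a.e. on $\Delta$.
\end{theorem}

A version for spectra of multiplicity one is given in Theorem~\ref{one}. We apply it to kernels \eqref{QC}. The corresponding operator is compact unless
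\[
\alpha=r=0;\qquad\text{or}\quad\alpha=0,\ r>0,\ q\le1;\qquad\text{or}\quad\alpha>0,\ r=0,\ q\ge1 .
\]

\begin{theorem}\label{C}
Let $H$ be a non-compact quasi-Carleman operator, and let $V$ be a Hilbert--Schmidt Hankel operator. Then the a.c. parts of $H+V$ and $H$ are unitarily equivalent. They are equivalent to multiplication by $\lambda$ in $L^2(0,\pi;\mathbb C^2)$ if $H=\bC$, in $L^2(0,\pi)$ for the other kernels with $q=1$, and in $L^2(0,\infty)$ if $q\ne1$.
\end{theorem}

For $V=0$ this contains the simplicity of the spectrum for $h(t)=t^{-q}$, $q\neq1$, which was expected in \cite[\S3.4]{Y1}. The results on the Carleman operator are optimal in three respects.

\begin{theorem}\label{D}
$1^0$ Let $\ve_j$ be positive numbers decreasing to zero, with $\sum\ve_j^2=\infty$. There is a Hankel operator $V\ge0$ with singular values $s_j(V)\le\ve_j$ such that $\bC+V$ has no a.c. spectrum.

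$2^0$ Let $\nu$ be a probability measure on $[0,\pi]$ with $\int_0^\pi\lambda k(\lambda)\ln\nu'(\lambda)\,d\lambda>-\infty$; its singular part is arbitrary. Then $\nu$ is the measure $\rho_{00}$ of $\bC+V$ for some Hilbert--Schmidt Hankel operator $V$.

$3^0$ For every $E>\pi$ there is a Hankel operator with the eigenvalue $E$ for which the two sides of \eqref{LT} are finite and equal.
\end{theorem}

\medskip

{\bf 1.4.}
Section~2 contains the algebraic part of the argument. We show that $T\le1$ and that a perturbation multiplies $T(\lambda)$ by $|D(-\lambda)/D(\lambda+i0)|^2$, where $D$ is the perturbation determinant. The link between the points $\lambda$ and $-\lambda$ of the spectrum of a Hankel operator was discovered by Megretskii, Peller and Treil \cite{MPT}. A similar ratio of determinants is used by Pushnitski \cite{Pu} for positive trace class operators. Our proof that $T\le1$ is in the spirit of Putnam's commutator inequalities \cite{Put}.

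Theorem~\ref{A} is proved in Section~3. The strategy of changing finitely many entries and then using semicontinuity of entropy is that of \cite{KS1}. Theorems~\ref{B} and \ref{C} are proved in Section~4. Local trace formulas were used for Schr\"odinger operators by Killip \cite{Ki}, and the second order estimate we need is Koplienko's \cite{Ko}. The first order term, which is not explicit, is controlled by the inequality $T\le1$ alone. Theorem~\ref{D} is proved in Section~5, by a sparse construction modelled on Pearson's \cite{Pea} and by the inverse spectral theorem of G\'erard and Pushnitski \cite{GP}. We do not study wave operators, and we say nothing about intervals that are not admissible.

We write $f_n=(f,e_n)$, and $\la f,g\ra=(f,\bar g)=\sum f_ng_n$ is the \emph{bilinear} pairing. The Schatten classes are denoted by $\fS_p$. We put $g_\beta(t)=\sqrt{2\beta}\,e^{-\beta t}$ for $\beta>0$ and $P_\beta=(\cdot,g_\beta)g_\beta$. The projection $P_\beta$ is a Hankel operator with entries $4\beta(1+\beta)^{-2}b(\beta)^n$, where $b(\beta)=(\beta-1)/(\beta+1)$. The unitary operator $J$ is defined by $Je_n=(-1)^ne_n$. It satisfies $JS=-SJ$ and $Jg_\beta=g_{1/\beta}$.

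\section{The transmission coefficient}

{\bf 2.1.}
In this section $H$ is an arbitrary Hankel operator with domain $\cD$. It is symmetric with respect to $\la\cdot,\cdot\ra$, and
\begin{equation}\label{sym}
\la Hf,S^ng\ra=\la S^nf,Hg\ra,\qquad f,g\in\cD,\quad n\ge0 .
\end{equation}
We introduce the antisymmetric form
\begin{equation}\label{W}
W[f,g]=\la Hf,S^*g\ra-\la S^*f,Hg\ra,\qquad f,g\in\cD,
\end{equation}
which will serve as a Wronskian. By \eqref{sym}, $S^*$ may be replaced in \eqref{W} by $S^*\pm S$.

\begin{lemma}\label{Pl}
For all $f,g,u\in\cD$,
\[
f_0W[g,u]+g_0W[u,f]+u_0W[f,g]=0 .
\]
\end{lemma}

\begin{proof}
On the unit circle put $\hat f(\zeta)=\sum f_n\zeta^n$ and $\check f(\zeta)=\sum(Hf)_n\zeta^{-n-1}$, and let $w_{f,g}=\check f\hat g-\hat f\check g\in L^1$. For $n\ge0$ the coefficient of $\zeta^{-n-1}$ in $w_{f,g}$ is the difference of the two sides of \eqref{sym}. So $w_{f,g}$ belongs to the Hardy space $\mathbb H^1$, and $w_{f,g}(0)=W[f,g]$. The function $\hat fw_{g,u}+\hat gw_{u,f}+\hat uw_{f,g}$ belongs to $\mathbb H^{2/3}$. Expanding it, we see that it vanishes a.e. on the circle. Hence it vanishes at $\zeta=0$.
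\end{proof}

\begin{lemma}\label{dom}
If $\chi\in\cD$ and $\chi_0=0$, then $S^*\chi\in\cD$ and $HS^*\chi=SH\chi+ce_0$ for some number $c$.
\end{lemma}

\begin{proof}
Choose $u\in\cD$ with $u_0=1$. By Lemma~\ref{Pl}, $W[g,\chi]=cg_0$ for all $g\in\cD$, where $c=-W[\chi,u]$. This means that $\la Hg,S^*\chi\ra=\la g,SH\chi+ce_0\ra$. It remains to use that $H$ is real and self-adjoint.
\end{proof}

In particular, $Sf\in\cD$ if and only if $f\in\cD$. Therefore $(S^*H)^*=HS=S^*H$, and all the operators
\[
H_n=HS^n,\qquad n=1,2,\dots,
\]
are Hankel operators with domain $\cD$. We denote the objects associated with $H_n$ by $R_n$, $m_n$, $\rho_n$, $T_n$.

The operator $H_2=S^*HS$ is obtained from $H$ by deleting the first row and the first column. If $z\notin\spec H$ and $m(z)\ne0$, then
\begin{equation}\label{Sch}
SR_2(z)S^*x=R(z)\Big(x-\frac{\la R(z)x,e_0\ra}{m(z)}\,e_0\Big).
\end{equation}
Indeed, the right-hand side lies in $\cD$ and is orthogonal to $e_0$. So it equals $Sg$ with $g\in\cD$, and $(H_2-z)g=S^*(H-z)Sg=S^*x$. By \eqref{Sch}, the essential spectra of $H_2$ and $H$ coincide.

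\medskip

{\bf 2.2.}
Let $\Delta$ be admissible. We call $\lambda\in\Delta$ \emph{regular} if the following conditions hold:
\begin{itemize}
\item $\lambda$ is not an eigenvalue, $-\lambda\notin\spec H$ and $m(-\lambda)\neq0$;
\item the spectral measures of all pairs $e_j,e_l$ have finite derivatives at $\lambda$;
\item all the limits $(R(\lambda+i0)e_j,e_l)$ exist, and $m(\lambda+i0)\ne0$.
\end{itemize}
Almost all points of $\Delta$ are regular.

Put $\delta_\ve(s)=\pi^{-1}\ve(s^2+\ve^2)^{-1}$. For regular $\lambda$ and finite linear combinations $x,x'$ of the vectors $e_n$, the limit
\begin{equation}\label{p}
p(x,x')=\lim_{\ve\to0}(\delta_\ve(H-\lambda)x,x')=\lim_{\ve\to0}\frac\ve\pi\big(R(\lambda+i\ve)x,R(\lambda+i\ve)x'\big)
\end{equation}
exists. It is a nonnegative Hermitian form, and the real matrix $\rho'(\lambda)$ is its Gram matrix on $e_0,e_1$. By the spectral theorem, the rank of $p$ equals the multiplicity of the a.c. spectrum at a.e. $\lambda$. If $x=(H-\lambda)\zeta$ with $\zeta\in\cD$, then $\|R(\lambda+i\ve)x\|\le\|\zeta\|$, so that $x$ is a null vector of $p$.

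The next lemma replaces the three-term recurrence relation of a Jacobi matrix.

\begin{lemma}\label{rec}
For regular $\lambda$ and $n\ge1$ there are $\zeta\in\cD$ and numbers $a,a'$ such that
\begin{equation}\label{3t}
(H-\lambda)\zeta=e_{n+1}-e_{n-1}+ae_1+a'e_0 .
\end{equation}
If $n=1$, then $\zeta_0=m_2(-\lambda)$.
\end{lemma}

\begin{proof}
Since $m(-\lambda)\neq0$, we can choose $a$ so that $\chi=R(-\lambda)(e_n+ae_0)$ satisfies $\chi_0=0$. Put $\zeta=(S^*-S)\chi$. By Lemma~\ref{dom}, $\zeta\in\cD$ and
\[
H\zeta=(S-S^*)H\chi+a'e_0=\lambda\zeta+(S-S^*)(e_n+ae_0)+a'e_0 .
\]
This is \eqref{3t}. If $n=1$, then $\chi=SR_2(-\lambda)e_0$ by \eqref{Sch}, and so $\zeta_0=\chi_1=m_2(-\lambda)$.
\end{proof}

\begin{proposition}\label{main}
For a.e. $\lambda\in\Delta$ the following assertions hold.

$1^0$ The multiplicity of the a.c. spectrum of $H$ at $\lambda$ equals the rank of $\rho'(\lambda)$.

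$2^0$ $T(\lambda)\le1$.

$3^0$ $T_2(\lambda)=T(\lambda)\,|m(-\lambda)/m(\lambda+i0)|^2$.
\end{proposition}

\begin{proof}
$1^0$ By \eqref{3t} and induction, every $e_n$ is a linear combination of $e_0$ and $e_1$ modulo null vectors of $p$.

$2^0$ Put $\varphi=R(-\lambda)e_0$ and $\psi=(S^*-S)\varphi$. We use \eqref{W} with $S^*-S$ in place of $S^*$. Since $H\varphi=e_0-\lambda\varphi$, we obtain
\[
W[f,\varphi]=\la(H-\lambda)f,\psi\ra-f_1,\qquad f\in\cD .
\]
As $\varphi_0=m(-\lambda)$, Lemma~\ref{Pl} for the vectors $f,\bar f,\varphi$ gives
\begin{equation}\label{flux}
m(-\lambda)W[f,\bar f]=2i\Im(f_0\bar f_1)+r,\qquad |r|\le2|f_0|\,\|\psi\|\,\|(H-\lambda)f\| .
\end{equation}
Next we use \eqref{W} with the symmetric operator $S^*+S$. Now $H$ may be replaced by $H-\lambda$, whence
\begin{equation}\label{put}
|W[f,\bar f]|\le4\|f\|\,\|(H-\lambda)f\| .
\end{equation}

We may suppose that the matrix $A=\rho'(\lambda)$ is invertible. Let $x=x_0e_0+x_1e_1$, where $(x_0,x_1)^\top=A^{-1/2}(1,i)^\top$, and let $f=\delta_\ve(H-\lambda)x$. Then $p(x,x)=2$, and $(f_0,f_1)^\top\to A^{1/2}(1,i)^\top$ as $\ve\to0$. Hence $|\Im(f_0\bar f_1)|\to\sqrt{\det A}$. The functions $2\pi\ve\delta_\ve^2$ form an approximate identity, and $s^2\delta_\ve^2=\pi^{-1}\ve\delta_\ve-\ve^2\delta_\ve^2$. Therefore
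\[
2\pi\ve\|f\|^2\to p(x,x),\qquad 2\pi\ve^{-1}\|(H-\lambda)f\|^2\to p(x,x).
\]
Thus $r\to0$, and \eqref{flux}, \eqref{put} give $2\sqrt{\det A}\le4\pi^{-1}|m(-\lambda)|$. This is the inequality $T\le1$.

$3^0$ For $j=1,2$ put $\kappa_j=(R(\lambda+i0)e_j,e_0)/m(\lambda+i0)$ and $x^{(j)}=e_j-\kappa_je_0$. By \eqref{Sch} and \eqref{p}, $\rho_2'(\lambda)$ is the Gram matrix of $x^{(1)},x^{(2)}$ with respect to $p$.

Write \eqref{3t} for $n=1$ as $(H-\lambda)\zeta=e_2+ae_1+a''e_0$. Since $\lambda$ is not an eigenvalue, $R(\lambda+i\ve)(H-\lambda)\zeta\to\zeta$. Taking the scalar product with $e_0$, we find
\[
m(\lambda+i0)(\kappa_2+a\kappa_1+a'')=m_2(-\lambda).
\]
It follows that
\[
x^{(2)}+ax^{(1)}+\frac{m_2(-\lambda)}{m(\lambda+i0)}\,e_0=(H-\lambda)\zeta
\]
is a null vector of $p$. Hence $\det\rho_2'(\lambda)=|m_2(-\lambda)/m(\lambda+i0)|^2\det\rho'(\lambda)$, which is equivalent to $3^0$.
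\end{proof}

\medskip

{\bf 2.3.}
We call a Hankel operator \emph{finite} if only finitely many of its entries are different from zero.

\begin{theorem}\label{det}
Let $\Delta$ be admissible for $H$, let $V$ be finite, and let $D(z)=\det(I+VR(z))$. Then for a.e. $\lambda\in\Delta$
\begin{equation}\label{TD}
T(\lambda;H+V)=T(\lambda;H)\,\Big|\frac{D(-\lambda)}{D(\lambda+i0)}\Big|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let the entries $v_n$ of $V$ vanish for $n\ge N$, and put $d(z)=\det\{(R(z)e_j,e_l)\}_{j,l<N}$. By \eqref{Sch}, the matrix of $R_2$ is the Schur complement of the corner element $m$ in the matrix of $R$. So $d=m\,m_2\cdots m_{2N-2}$, and Proposition~\ref{main} gives
\[
T_{2N}(\lambda)=T(\lambda)\,|d(-\lambda)/d(\lambda+i0)|^2 .
\]
The same formula holds for $H+V$. Its left-hand side is unchanged, because $VS^{2N}=0$. Since $V$ acts in the span of $e_0,\dots,e_{N-1}$, the resolvent identity shows that $d$ is replaced by $d/D$. Comparing the two formulas, we obtain \eqref{TD}.
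\end{proof}

\medskip

{\bf 2.4.}
Consider now $H=\bC$. For $\lambda\in(0,\pi)$ we write $k=k(\lambda)$ and $y=(\pi^2-\lambda^2)^{-1/2}$. The Mellin transform $(2\pi)^{-1/2}\int t^{-1/2-is}f(t)\,dt$ of $g_\beta$ equals $\pi^{-1/2}\beta^{is}\Gamma(1/2-is)$. That of $e_1$ is $2is$ times that of $e_0=g_1$. Since $|\Gamma(1/2-is)|^2=\pi/\cosh\pi s$ and $|k'(\lambda)|=y/\lambda$, we find
\begin{equation}\label{rhoC}
\rho'(\lambda)=2\pi^{-1}y\,\diag(1,4k^2).
\end{equation}
Moreover, with $x=\ln(\beta/\beta')$,
\[
G(z;x):=((\bC-z)^{-1}g_\beta,g_{\beta'})=\int_{-\infty}^\infty\frac{e^{isx}\,ds}{\pi-z\cosh\pi s}.
\]
This integral is calculated by residues (cf. \cite[\S2]{Y2}):
\begin{equation}\label{G}
G(-\lambda;x)=2y\,\frac{\sin kx}{\sinh x},\qquad G(\lambda+i0;x)=2y\,\frac{\sin(k+i)x}{\sinh x}.
\end{equation}
In particular, $m(-\lambda)=2yk$. Together with \eqref{rhoC} this gives $T(\lambda;\bC)=1$ on $(0,\pi)$.

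\section{The trace formula}

{\bf 3.1.}
Let $V$ have finite rank, and let $\xi\in L^1\cap L^\infty$ be the spectral shift function of the pair $H$, $H+V$ (see \cite[Chapter~8]{Y3}). Thus $\ln D(z)=\int\xi(s)(s-z)^{-1}ds$, and for a.e. $\lambda>0$
\begin{equation}\label{lnD}
\ln\Big|\frac{D(\lambda+i0)}{D(-\lambda+i0)}\Big|^2={\rm p.v.}\int_{-\infty}^\infty\frac{4\lambda\,\xi(s)}{s^2-\lambda^2}\,ds .
\end{equation}
Let $\omega\ge0$ be a bounded function vanishing outside a bounded admissible interval. Since the Hilbert transform is bounded and antisymmetric in $L^2$, formulas \eqref{TD} and \eqref{lnD} show that for finite $V$
\begin{equation}\label{Exi}
\cE_\omega(H+V)=\cE_\omega(H)+\int_{-\infty}^\infty\xi(s)u_\omega(s)\,ds,
\end{equation}
where
\[
u_\omega(s)={\rm p.v.}\int_0^\infty\frac{4\lambda\,\omega(\lambda)}{s^2-\lambda^2}\,d\lambda .
\]
The integral in \eqref{Exi} is finite, and the equality holds in $[0,\infty]$.

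Recall also that a function $\mu$ mapping the upper half-plane into itself has the representation
\[
\ln\mu(z)=\ln|\mu(i)|+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)\eta(s)\,ds,\qquad0\le\eta\le1 .
\]
Hence, for every bounded interval $I$,
\begin{equation}\label{Her}
\big\|\ln|\mu(\cdot+i0)|\big\|_{L^2(I)}\le C_I\big(1+\big|\ln|\mu(i)|\big|\big).
\end{equation}

\medskip

{\bf 3.2.}
We need a matrix version of the semicontinuity of entropy \cite{KS1}.

\begin{lemma}\label{usc}
Let $\rho^{(n)}$, $\rho$ be finite nonnegative $2\times2$ matrix measures, and let $\rho^{(n)}\to\rho$ weakly. Let $\omega\ge0$ be continuous on a compact interval $I$, and let $\phi(A)=\ln\det A$ or $\phi(A)=(\det A)^{1/4}$. Then
\[
\limsup_{n\to\infty}\int_I\omega\,\phi\big((\rho^{(n)})'\big)\,d\lambda\le\int_I\omega\,\phi(\rho')\,d\lambda .
\]
\end{lemma}

\begin{proof}
On nonnegative matrices, $\phi$ is concave, increasing and upper semicontinuous, and $\phi(A)\le C(\Tr A)^{1/2}$. Divide $I$ into $2^N$ equal closed intervals. Let $A_N$ be the step function equal to $\int_{I'}\omega\,d\rho\big/\int_{I'}\omega\,d\lambda$ on each such interval $I'$ where the denominator is not zero. Jensen's inequality on each $I'$ and the weak convergence show that the upper limit in question is at most $\int_I\omega\,\phi(A_N)\,d\lambda$.

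As $N\to\infty$, $A_N\to\rho'$ a.e. on the set where $\omega>0$. The positive parts of $\phi(A_N)$ are bounded in $L^2(I;\omega\,d\lambda)$, and so they are uniformly integrable. It remains to apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lsc}
Let $\omega\geq0$ be continuous on a compact interval $I$ whose interior is admissible for $H$, and let $\omega=0$ outside $I$. If $V^{(n)}$, $V$ are compact Hankel operators and $\|V^{(n)}-V\|\to0$, then
\[
\cE_\omega(H+V)\le\liminf_{n\to\infty}\cE_\omega(H+V^{(n)}).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{usc} applies to the numerator in \eqref{T}. The logarithms of the denominators converge a.e. on $I$, and by \eqref{Her} they are bounded in $L^2(I)$. Hence they converge in $L^1(I)$.
\end{proof}

\medskip

{\bf 3.3.}
Let us prove Theorem~\ref{A}. Put $\omega_0(\lambda)=2\pi^{-1}\lambda k(\lambda)$ on $[0,\pi]$, and denote the right-hand side of \eqref{sum} by $\cZ(H)$. We know that $\cZ(H)\ge0$ and $\cZ(\bC)=0$. The weight $\omega_0$ is chosen so that the following identity holds.

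\begin{lemma}\label{wt}
For a.e. $s\in\R$ we have $u_{\omega_0}(s)+F'(s)=2s-4$.
\end{lemma}

\begin{proof}
The function $\Phi(z)=4\pi^{-1}z\arcsin(\pi/z)-4$ is analytic and bounded off $[-\pi,\pi]$, and it vanishes at infinity. For $0<|\lambda|<\pi$,
\[
\Phi(\lambda+i0)=2|\lambda|-4-4i\lambda\,k(|\lambda|).
\]
By the Cauchy formula, $\Phi(z)=\int_0^\pi4\lambda\omega_0(\lambda)(z^2-\lambda^2)^{-1}d\lambda$. Thus $u_{\omega_0}(s)=2|s|-4$ for $|s|<\pi$, and $u_{\omega_0}(s)=\Phi(s)$ for $|s|>\pi$. On the other hand, $F'(s)=2s-2|s|$ for $|s|<\pi$, and $F'(s)=4\pi^{-1}s\arccos(\pi/s)$ for $|s|>\pi$. Adding these expressions, we get the result.
\end{proof}

\begin{proposition}\label{step}
Let $H$ be a bounded Hankel operator with entries $\gamma_n$ and with $\spec_{\rm ess}H\subset[0,\pi]$. For every finite $V$ with entries $v_n$,
\begin{equation}\label{Z}
\cZ(H+V)=\cZ(H)+\sum_{n\ge0}(n+1)\big((\gamma_n+v_n-c_n)^2-(\gamma_n-c_n)^2\big).
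\end{equation}
\end{proposition}

\begin{proof}
For $s>\pi$, $\xi(s)$ is the number of eigenvalues of $H+V$ above $s$ minus the same number for $H$. For $s<0$, it is the number of eigenvalues of $H$ below $s$ minus the same number for $H+V$. The function $\xi$ is bounded and compactly supported. Therefore the sums $\sum F(E_j)$ for $H+V$ and $H$ are finite simultaneously, and they differ by $\int\xi F'\,ds$.

By \eqref{Exi}, Lemma~\ref{wt} and Krein's trace formula, $\cZ(H+V)$ is obtained from $\cZ(H)$ by adding
\begin{align*}
\int\xi(s)(2s-4)\,ds&=\Tr(2HV+V^2-4V)\\
&=\sum_n(n+1)(2\gamma_nv_n+v_n^2)-4\sum_nv_{2n}.
\end{align*}
It remains to notice that $4\sum v_{2n}=2\sum(n+1)c_nv_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $H$ is unbounded, then so is the sequence $E_j$, and both sides of \eqref{sum} are infinite. Let $H$ be bounded, and let $V^{(N)}$ be the finite operator with entries $\gamma_n-c_n$ for $n<N$ and $0$ for $n\ge N$. Applying \eqref{Z} to $H-V^{(N)}$ and to $\bC$, we find
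\[
\cZ(H)=\cZ(H-V^{(N)})+\|V^{(N)}\|_2^2,\qquad\cZ(\bC+V^{(N)})=\|V^{(N)}\|_2^2 .
\]
Since $\cZ\ge0$, the first equality implies that $\cZ(H)\ge\|H-\bC\|_2^2$.

If $\|H-\bC\|_2<\infty$, then $\bC+V^{(N)}\to H$ in norm. The integral in \eqref{sum} is lower semicontinuous by Lemma~\ref{lsc}. So is the sum, by the continuity of the eigenvalues and Fatou's lemma. The second equality now gives $\cZ(H)\le\|H-\bC\|_2^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{KS}]
Condition $1^0$ is necessary by Weyl's theorem. Under this condition, $2^0$ means that $\sum F(E_j)<\infty$. By \eqref{Her}, $3^0$ means that the integral in \eqref{sum} is finite. So the criterion and \eqref{LT} follow from Theorem~\ref{A}. Finally, $3^0$ implies that $\det\rho'>0$ a.e. on $(0,\pi)$, and part $1^0$ of Proposition~\ref{main} applies.
\end{proof}

\section{Perturbation theory}

{\bf 4.1.}
Here we prove Theorem~\ref{B}. We use two results of Birman and Solomyak \cite{BS1,BS2}, valid for any self-adjoint operator $H$. First, if $V=V^*\in\fS_1$ and $u$ is bounded and continuous, then
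\begin{equation}\label{av}
\int\xi(s)u(s)\,ds=\int_0^1\Tr\big(Vu(H+\tau V)\big)\,d\tau .
\end{equation}
Second, $\|u(H+V)-u(H)\|_2\le\|u'\|_\infty\|V\|_2$ for $V=V^*\in\fS_2$ and Lipschitz $u$.

\begin{proof}[Proof of Theorem~\ref{B}]
We may suppose that $\cE_\omega(H)<\infty$. The function $u=u_\omega$ is, up to a factor, the Hilbert transform of the odd extension of $\omega$. So $u$ and $u'$ are bounded. Put $K_\omega^2=\|u'\|_\infty/2$.

Let $V$ be finite, and let $\ell=\Tr(Vu(H))$. By \eqref{Exi} and the two results above, for every real $\tau$
\begin{equation}\label{quad}
0\le\cE_\omega(H+\tau V)\le\cE_\omega(H)+\tau\ell+\tau^2K_\omega^2\|V\|_2^2 .
\end{equation}
Thus the quadratic polynomial on the right is nonnegative, whence
\[
|\ell|\le2K_\omega\|V\|_2\sqrt{\cE_\omega(H)} .
\]
Substituting this bound into \eqref{quad} with $\tau=1$, we obtain \eqref{Lip} for finite $V$. Finite operators are dense among Hilbert--Schmidt Hankel operators, so Lemma~\ref{lsc} gives \eqref{Lip} in general. The remaining assertions follow by interchanging $H$ and $H+V$ and using Proposition~\ref{main}.
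\end{proof}

\begin{corollary}\label{rk1}
If $\ln T(\cdot\,;H)\in L^1_{\rm loc}(\Delta)$, then \eqref{TD} also holds for $V=aP_\beta$, $a\in\R$.
\end{corollary}

\begin{proof}
The entries of $V$ decay exponentially, so its finite truncations converge to $V$ in $\fS_1$. By \eqref{Lip} and \eqref{av} we can pass to the limit in \eqref{Exi} for all $0\le\omega\in C_0^\infty(\Delta)$. In view of \eqref{lnD}, the logarithms of the two sides of \eqref{TD} then have the same integral against every such $\omega$.
\end{proof}

\medskip

{\bf 4.2.}
Spectra of multiplicity one are treated by doubling. Split the basis into the vectors $e_{2n}$ and $e_{2n+1}$, and put $\wh H=H\oplus H_1$ with respect to this decomposition. The shift becomes $(f,g)\mapsto(Sg,f)$, and its adjoint becomes $(f,g)\mapsto(g,S^*f)$. So $\wh H$ is a Hankel operator. If $H$ has entries $\gamma_n$, then $\wh H$ has entries $\gamma_0,0,\gamma_1,0,\dots$. The operators $H$ and $\wh H$ have the same function $m$, and the matrix measure of $\wh H$ is $\diag(\rho_{00},(\rho_1)_{00})$.

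\begin{lemma}\label{dbl}
If $\Delta$ is admissible for both $H$ and $H_1$, then a.e. on $\Delta$
\begin{equation}\label{That}
T(\lambda;\wh H)=\frac{\pi^2\rho_{00}'(\lambda)^2}{|m(\lambda+i0)-m(-\lambda)|^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\Im z>0$ put $\varphi_\pm=R(\pm z)e_0/m(\pm z)$ and $\varkappa=m(z)^{-1}-m(-z)^{-1}$. Let $\varphi=\varphi_++\varphi_-$. The vector $\varphi_+-\varphi_-$ is orthogonal to $e_0$, so it equals $S\psi$ with $\psi\in\cD$. We have
\[
H_1\psi=H(\varphi_+-\varphi_-)=z\varphi+\varkappa e_0,\qquad H_1\varphi=S^*H\varphi=z\psi .
\]
Hence $(H_1\mp z)(\psi\pm\varphi)=\varkappa e_0$, and so $\varkappa\,m_1(\pm z)=\psi_0\pm2$. It follows that
\[
m_1(z)-m_1(-z)=\frac{4m(z)m(-z)}{m(-z)-m(z)}
\]
(a related recurrence appears in \cite{GP}). Let $z\to\lambda\in\Delta$. The numbers $m(-\lambda)$ and $m_1(-\lambda)$ are real, and therefore
\[
\Im m_1(\lambda+i0)=\frac{4m(-\lambda)^2\Im m(\lambda+i0)}{|m(\lambda+i0)-m(-\lambda)|^2}.
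\]
Substituting this into \eqref{T}, we obtain \eqref{That}.
\end{proof}

\begin{theorem}\label{one}
Let $\Delta$ be admissible for $H$ and for at least one of the operators $H_1$, $-H_1$. Suppose that $\ln\rho_{00}'\in L^1_{\rm loc}(\Delta)$. Then, for every Hilbert--Schmidt Hankel operator $V$, the same condition holds for $H+V$, and the a.c. spectrum of $H+V$ has multiplicity exactly one a.e. on $\Delta$.
\end{theorem}

\begin{proof}
The transformation $H\mapsto JHJ$ preserves $\rho_{00}$ and takes $H_1$ to $-JH_1J$. So we may suppose that $\Delta$ is admissible for $H_1$, and hence for $\wh H$. The function $m(z)-m(-z)$ maps the upper half-plane into itself. By \eqref{Her} and \eqref{That}, our condition on $\rho_{00}'$ is equivalent to the local Szeg\H{o} condition for $\wh H$.

Since $\wh V\in\fS_2$, Theorem~\ref{B} shows that $\wh H+\wh V=(H+V)\oplus(H+V)_1$ also satisfies this condition and has a.c. multiplicity two. Both diagonal elements of its matrix density are positive a.e. on $\Delta$. Hence each of the two summands has multiplicity one.
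\end{proof}

\medskip

{\bf 4.3.}
Let us prove Theorem~\ref{C}. Denote by $\mathsf L$ the Laplace transform. By \cite[Theorem~3.10]{Y1}, a non-compact operator $H$ with kernel \eqref{QC} is defined by the form
\begin{equation}\label{form}
h[f,f]=\int_0^\infty\sigma(\beta)|(\mathsf Lf)(\beta)|^2\,d\beta,\qquad\sigma(\beta)=\frac{(\beta-\alpha)_+^{q-1}}{\Gamma(q)}\,e^{-r(\beta-\alpha)}.
\end{equation}
This form is closed on the set of all $f$ for which it is finite, and $C_0^\infty(\R_+)$ is its core.

Since $(\mathsf Le_n)(\beta)=\sqrt2(1+\beta)^{-1}b(\beta)^n$, we have $\mathsf LSf=b\,\mathsf Lf$. So $S$ preserves the form domain, and $h[Sf,g]=h[f,Sg]$. If $f\in\cD$, this expression equals $(S^*Hf,g)$. Thus $H$ is a Hankel operator in the sense of Definition~\ref{def}.

By Weyl's theorem, $H+V$ has no a.c. spectrum outside $\spec_{\rm ess}H$. The case $H=\bC$ is contained in Corollary~\ref{KS}. Four cases remain.

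\smallskip

(a) \emph{Let $q=1$ and $H\ne\bC$.} The Hankel operator $A$ with entries $(n+1/2)^{-1}$ satisfies $\wh A=\bC$. So the spectra of $A$ and $A_1$ lie in $[0,\pi]$. By \eqref{rhoC}, Theorem~\ref{one} applies to $A$ and to $JAJ$ on $(0,\pi)$.

The substitution $x=b(\beta)$ in \eqref{form} shows that the entries of $H$ are $\gamma_n=\int_{-1}^1x^n\sigma\big(\frac{1+x}{1-x}\big)dx$. They equal $(n+1)^{-1}+O(n^{-2})$ if $\alpha>0$, and $(-1)^n(n+1)^{-1}+O(n^{-2})$ if $r>0$. Hence $H+V$ is a Hilbert--Schmidt Hankel perturbation of $A$ or of $JAJ$.

\smallskip

(b) \emph{Let $h(t)=t^{-q}$, $q\ne1$.} We check the assumptions of Theorem~\ref{one} for $\Delta=\R_+$. We have $H\ge0$ and $(H_1f,f)=\int b\,\sigma|\mathsf Lf|^2d\beta$. Recall that $|(\mathsf Lf)(\beta)|^2=(2\beta)^{-1}(P_\beta f,f)$. If $q>1$, then $H_1$ is bounded from below by the trace class operator $-\int_0^1\sigma(\beta)(2\beta)^{-1}P_\beta\,d\beta$. If $q<1$, then $-H_1$ is bounded from below by the same integral taken over $(1,\infty)$, which is again of trace class. So $\R_+$ is admissible for $H_1$ or for $-H_1$.

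Let $(U_\beta f)(t)=\beta^{1/2}f(\beta t)$. Then $U_\beta e_0=g_\beta$, and $U_\beta^*HU_\beta=\beta^{q-1}H$ by \cite[Lemma~3.14]{Y1}. Hence
\[
m(\beta^{1-q}z)=\beta^{q-1}\la R(z)g_\beta,g_\beta\ra,\qquad\beta>0 .
\]
The right-hand side extends analytically to the half-plane $\Re\beta>0$. Fixing $z$ with $0<\arg z<\min\{\pi,|1-q|\pi/2\}$, we see that $m$ extends analytically from the upper half-plane across $\R_+$. So $\rho_{00}$ is given on $\R_+$ by a real analytic density. This density is not identically zero, because $H$ is strictly positive \cite[Theorem~1.1]{Y1}. Therefore $\ln\rho_{00}'\in L^1_{\rm loc}(\R_+)$.

\smallskip

(c) \emph{Let $h(t)=(t+r)^{-q}$, $r>0$, $q<1$.} The kernel $v(t)=(t+r)^{-q}-t^{-q}$ satisfies $\int tv(t)^2dt<\infty$. So this case reduces to (b).

\smallskip

(d) \emph{Let $h(t)=t^{-q}e^{-\alpha t}$, $\alpha>0$, $q>1$.} Denote by $H^\circ$, $h^\circ$, $\sigma^\circ$ the objects corresponding to the kernel $t^{-q}$, and put $B=(H^\circ+1)^{-1}$. We claim that $(H+1)^{-1}-B\in\fS_1$. Granting this, the resolvents of $H+V$ and $H^\circ+V$ also differ by a trace class operator. By the Kuroda--Birman theorem \cite[Chapter~6]{Y3} their a.c. parts are unitarily equivalent, and we are back in case (b).

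The functions $\sigma$ and $\sigma^\circ$ are comparable for $\beta\ge2\alpha$, and the interval $(0,2\alpha)$ contributes a bounded form to \eqref{form}. So the forms of $H+1$ and $H^\circ+1$ have the same domain and define equivalent norms. Hence $(H+1)^{-1}=B^{1/2}(I-K)^{-1}B^{1/2}$, where $K\ge0$ is the operator with the form $(h^\circ-h)[B^{1/2}f,B^{1/2}f]$. It suffices to check that
\begin{equation}\label{trK}
\Tr K=\int_0^\infty(\sigma^\circ(\beta)-\sigma(\beta))(Bg_\beta,g_\beta)\,\frac{d\beta}{2\beta}<\infty .
\end{equation}
The integral converges at zero, because $q>1$.

All derivatives of $\mathsf Lf$ on $[1,2]$ are bounded by constants times $\|f\|$. The Gagliardo--Nirenberg inequality therefore gives, for every $\theta\in(0,1)$,
\[
|(f,g_1)|^2\le C_\theta\|\mathsf Lf\|_{L^2(1,2)}^{2(1-\theta)}\|f\|^{2\theta}\le C_\theta'\,h^\circ[f,f]^{1-\theta}\|f\|^{2\theta}.
\]
Replacing $f$ by $U_\beta^*f$, we get $|(f,g_\beta)|^2\le C\beta^{(1-q)(1-\theta)}(h^\circ[f,f]+\|f\|^2)$. This means that $(Bg_\beta,g_\beta)\le C\beta^{(1-q)(1-\theta)}$. Since $\sigma^\circ-\sigma=O(\beta^{q-2})$ at infinity, the integrand in \eqref{trK} is $O(\beta^{-2+(q-1)\theta})$. This is integrable for small $\theta$. The proof of Theorem~\ref{C} is complete.

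\section{Optimality of the results}

{\bf 5.1.}
We start with part $1^0$ of Theorem~\ref{D}. Let us show that a distant rank one perturbation of size $a$ reduces the transmission coefficient on average, whatever perturbations were made before. In the notation of \S2.4, put
\[
\vartheta_a(\lambda)=\Big(1+\frac{4a^2y^2}{(1+2ayk)^2}\Big)^{-1/4},\qquad\lambda\in(0,\pi).
\]

\begin{lemma}\label{bump}
Let $H=\bC+\sum_{j=1}^na_jP_{\beta_j}$ with $a_j>0$, let $a>0$, and let $\psi\ge0$ be a bounded measurable function. Then
\[
\liminf_{\beta\to\infty}\int_0^\pi\psi\sqrt{T(\lambda;H+aP_\beta)}\,d\lambda\le\int_0^\pi\psi\,\vartheta_a\sqrt{T(\lambda;H)}\,d\lambda .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{A} and Corollary~\ref{rk1}, formula \eqref{TD} holds with $D(z)=1+a(R(z)g_\beta,g_\beta)$. The resolvent identity gives
\[
(R(z)g_\beta,g_\beta)=G(z;0)-\sum_{j,l=1}^nt_{jl}(z)\,G(z;\ln(\beta/\beta_j))\,G(z;\ln(\beta/\beta_l)).
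\]
The coefficients $t_{jl}$ do not depend on $\beta$, and they are finite at $z=-\lambda$ and $z=\lambda+i0$ for a.e. $\lambda$. Fix such a point $\lambda$, and put $X=1+2ayk$, $Y=2ay$. By \eqref{G}, $G(-\lambda;x)=o(1)$ and $G(\lambda+i0;x)=2iye^{-ikx}+o(1)$ as $x\to+\infty$. Hence, as $\beta\to\infty$,
\[
D(-\lambda)=X+o(1),\qquad D(\lambda+i0)=X+iY+\varrho\,\beta^{-2ik}+o(1)
\]
with some $\varrho=\varrho(\lambda)$. Since $\Im D(\lambda+i0)\ge0$ for all $\beta$, necessarily $|\varrho|\le Y$.

Comparing Taylor coefficients, we see that for $0\le\tau<1$
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1+\tau e^{i\theta}|}=\sum_{j=0}^\infty\binom{-1/2}{j}^2\tau^{2j}\le(1-\tau^2)^{-1/4}.
\]
Take $\tau=|\varrho|(X^2+Y^2)^{-1/2}$. The mean value of $|D(-\lambda)/D(\lambda+i0)|$ over $\ln\beta\in[L,2L]$ has a limit as $L\to\infty$, and this limit is at most
\[
\Big(\frac{X^2}{X^2+Y^2}\Big)^{1/2}\Big(\frac{X^2}{X^2+Y^2}\Big)^{-1/4}=\vartheta_a(\lambda).
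\]
Since $T(\lambda;H+aP_\beta)\le1$, the lemma follows from Fubini's theorem and dominated convergence.
\end{proof}

We consider only sequences $\beta_j$ with $\beta_1\ge1$ and $\beta_{j+1}\ge2\beta_j$. We have
\begin{equation}\label{gg}
0<(g_\beta,g_{\beta'})\le2(\beta'/\beta)^{1/2}.
\end{equation}
So the Gram matrix of the vectors $g_{\beta_j}$ has norm at most $M$, where $M$ is an absolute constant. Put
\[
a_j=\frac{\ve_{2j}}{2M},\qquad V^+=\sum_{j=1}^\infty a_jP_{\beta_j},\qquad V=V^++JV^+J .
\]
Then $s_j(V^+)\le Ma_j$, and so $s_j(V)\le\ve_j$. Moreover, $\sum a_j^2=\infty$, whence $\prod_{j>n}\vartheta_{a_j}(\lambda)=0$ for all $n$ and all $\lambda\in(0,\pi)$.

Let us choose the numbers $\beta_j$. For a Hankel operator $H\ge0$ we have $\lambda m(-\lambda)\le1$, and therefore
\[
\Psi(H):=\int_0^\pi\lambda^{1/2}(\det\rho')^{1/4}\,d\lambda\le\Big(\pi\int_0^\pi\sqrt T\,d\lambda\Big)^{1/2}.
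\]
Suppose that $\beta_1,\dots,\beta_n$ are already chosen, and let $\delta>0$. Take $N$ so large that $\int_0^\pi\prod_{n<j\le N}\vartheta_{a_j}\,d\lambda<\delta^2/\pi$. For $j=n+1,\dots,N$ in turn, apply Lemma~\ref{bump} with $a=a_j$ and $\psi=\prod_{j<l\le N}\vartheta_{a_l}$. This yields arbitrarily large numbers $\beta_{n+1},\dots,\beta_N$ such that
\[
\Psi\Big(\bC+\sum_{j\le N}a_jP_{\beta_j}\Big)<\delta .
\]
The operators $\sum_{j>N}a_jP_{\beta_j}$ are nonnegative and uniformly bounded. As $\beta_{N+1}\to\infty$, their forms tend to zero on $C_0^\infty(\R_+)$, so they tend to zero strongly, regardless of the later $\beta_j$. By Lemma~\ref{usc}, $\Psi(\bC+V^+)<\delta$ provided only that $\beta_{N+1}$ is large enough.

Repeating this step for a sequence $\delta\to0$, we obtain $\Psi(\bC+V^+)=0$. By Proposition~\ref{main}, the a.c. multiplicity of $\bC+V^+$ is at most one a.e. on $(0,\pi)$.

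To remove the remaining a.c. spectrum, we use Ismagilov's theorem (see \cite{HK}): if $A$ and $B$ are bounded self-adjoint operators with $AB\in\fS_1$, then the a.c. parts of $A+B$ and $A\oplus B$ are unitarily equivalent. Write
\[
\bC=C^++C^-,\qquad C^+=\int_1^\infty P_\beta\,\frac{d\beta}{2\beta},\qquad C^-=JC^+J,
\]
and put $H^+=C^++V^+$, $H^-=JH^+J$. Each of $C^+$, $H^+$ has the form $\int P_\beta\,d\mu(\beta)$, where the measure $\mu$ on $[1,\infty)$ satisfies $\int\beta^{-1/2}d\mu<\infty$. By \eqref{gg}, $\|P_\beta P_{1/\beta'}\|_1\le2(\beta\beta')^{-1/2}$. Hence the products $C^+C^-$, $H^+C^-$ and $H^+H^-$ are of trace class.

The first product shows that $C^-$ has a.c. multiplicity one on $(0,\pi)$. Since $H^++C^-=\bC+V^+$, the second shows that $H^+$ has no a.c. spectrum there. The third shows that the same is true of $H^++H^-=\bC+V$. Outside $[0,\pi]$ the spectrum of $\bC+V$ is discrete. This proves part $1^0$.

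\medskip

{\bf 5.2.}
For the other two parts we use the following result of G\'erard and Pushnitski \cite[Theorems~1.3 and~2.4]{GP}. Let $\eta:\R\to[0,1]$ be a measurable function with compact support in $[0,\infty)$. Then there is a bounded Hankel operator $A$ such that $A\ge0$, $A_1\ge0$ and
\begin{equation}\label{GP}
-w\,((A^2-w)^{-1}e_0,e_0)=\exp\Big(-\int_0^\infty\frac{\eta(s)\,ds}{s-w}\Big),\qquad w\notin[0,\infty).
\end{equation}
Moreover, the cyclic subspace of $A$ generated by $e_0$ contains the range of $A$. In particular, the spectrum of $A$ lies in the union of $\{0\}$ and the support of its measure $\rho_{00}$. Note also that $A^2-A_1^2$ is a nonnegative operator of rank at most one.

Let $\nu$ be as in part $2^0$. The function $1-\int\lambda^2(\lambda^2-w)^{-1}d\nu(\lambda)$ has nonpositive imaginary part in the upper half-plane, is positive on $\R\setminus[0,\pi^2]$, and equals $1$ at infinity. So it has the form of the right-hand side of \eqref{GP}. The corresponding operator $A$ has $\rho_{00}=\nu$, and the spectra of $A$ and $A_1$ lie in $[0,\pi]$. By \eqref{That} and \eqref{Her}, the right-hand side of \eqref{sum} is finite for $H=\wh A$. Hence $\wh A-\bC\in\fS_2$, which proves part $2^0$.

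Finally, let $\eta=1/2$ on $(0,\pi^2)$, $\eta=1$ on $(\pi^2,E^2)$, and $\eta=0$ elsewhere. The right-hand side of \eqref{GP} equals $\sqrt{w(w-\pi^2)}/(w-E^2)$. So $E$ is a simple eigenvalue of $A$, and it is the only point of its spectrum outside $[0,\pi]$. Consequently $\wh A$ has only finitely many eigenvalues outside $[0,\pi]$, and $\spec_{\rm ess}\wh A\subset[0,\pi]$. Since
\[
m(z)-m(-z)=2z\,((A^2-z^2)^{-1}e_0,e_0),
\]
formulas \eqref{That} and \eqref{GP} give $T(\lambda;\wh A)=\sin^2(\pi\eta(\lambda^2))=1$ on $(0,\pi)$. By Theorem~\ref{A}, inequality \eqref{LT} is an equality for $H=\wh A$. This proves part $3^0$ and completes the proof of Theorem~\ref{D}.

\begin{thebibliography}{99}

\bibitem{BS1} M.~Sh.~Birman and M.~Z.~Solomyak, Remarks on the spectral shift function, J. Soviet Math. {\bf 3} (1975), 408--419.

\bibitem{BS2} M.~Sh.~Birman and M.~Z.~Solomyak, Double operator integrals in a Hilbert space, Integral Equations Operator Theory {\bf 47} (2003), 131--168.

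\bibitem{BF} V.~S.~Buslaev and L.~D.~Faddeev, Formulas for traces for a singular Sturm--Liouville differential operator, Soviet Math. Dokl. {\bf 1} (1960), 451--454.

\bibitem{DK} P.~Deift and R.~Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, Comm. Math. Phys. {\bf 203} (1999), 341--347.

\bibitem{GP} P.~G\'erard and A.~Pushnitski, An inverse problem for self-adjoint positive Hankel operators, Int. Math. Res. Not. (2015); arXiv:1401.2042.

\bibitem{Ho1} J.~S.~Howland, Spectral theory of self-adjoint Hankel matrices, Michigan Math. J. {\bf 33} (1986), 145--153.

\bibitem{Ho2} J.~S.~Howland, Spectral theory of operators of Hankel type. I, II, Indiana Univ. Math. J. {\bf 41} (1992), 409--426 and 427--434.

\bibitem{HK} J.~S.~Howland and T.~Kato, On a theorem of Ismagilov, J. Funct. Anal. {\bf 41} (1981), 37--39.

\bibitem{Ki} R.~Killip, Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum, Int. Math. Res. Not. (2002), 2029--2061.

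\bibitem{KS1} R.~Killip and B.~Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. {\bf 158} (2003), 253--321.

\bibitem{KS2} R.~Killip and B.~Simon, Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials, Ann. of Math. {\bf 170} (2009), 739--782.

\bibitem{Ko} L.~S.~Koplienko, Trace formula for nontrace-class perturbations, Siberian Math. J. {\bf 25} (1984), 735--743.

\bibitem{MPT} A.~V.~Megretskii, V.~V.~Peller and S.~R.~Treil, The inverse spectral problem for self-adjoint Hankel operators, Acta Math. {\bf 174} (1995), 241--309.

\bibitem{Pea} D.~B.~Pearson, Singular continuous measures in scattering theory, Comm. Math. Phys. {\bf 60} (1978), 13--36.

\bibitem{Pe} V.~V.~Peller, Hankel operators and their applications, Springer, 2003.

\bibitem{Pu} A.~Pushnitski, Eigenfunctions of positive integral Hankel operators, arXiv:2606.08264.

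\bibitem{PY} A.~Pushnitski and D.~Yafaev, Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols, J. Operator Theory {\bf 74} (2015); arXiv:1408.2361.

\bibitem{Put} C.~R.~Putnam, Commutation properties of Hilbert space operators and related topics, Springer, 1967.

\bibitem{Y1} D.~R.~Yafaev, Quasi-Carleman operators and their spectral properties, Integral Equations Operator Theory {\bf 81} (2015); arXiv:1404.6742.

\bibitem{Y2} D.~R.~Yafaev, Spectral and scattering theory for perturbations of the Carleman operator, Algebra i Analiz {\bf 25} (2013); arXiv:1210.5709.

\bibitem{Y3} D.~R.~Yafaev, Mathematical scattering theory: general theory, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
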